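\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}

\title{Two-point concentration of the rainbow connection number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rainbow connection number $\rc(G)$ is the least number of colours with which the edges of $G$ can be coloured so that any two vertices are linked by a path with no repeated colour. We prove that for $np\ge(\log n)^{10}$, the rainbow connection number of $\Gnp$ is concentrated on two consecutive values. We identify these values in terms of the maximum density of rainbow paths in coloured complete graphs. For smaller $p$, down to the connectivity threshold, we show that it lies within an absolute constant of the maximum of a deterministic integer and the number of leaves. We also find the sharp threshold for ``$\rc(G)\le r$'' whenever $r\to\infty$ and $r\le\log n/(11\log\log n)$. It is smaller by a constant factor than the formula that Heckel and Riordan conjectured for fixed $r$.
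\end{abstract}

\section{Introduction}

A path or walk in an edge-coloured graph is \emph{rainbow} if its edges have distinct colours. Chartrand, Johns, McKeon and Zhang \cite{CJMZ} defined the \emph{rainbow connection number} $\rc(G)$ as the least number of colours in an edge colouring of $G$ in which any two vertices are the ends of a rainbow path. It is at least the diameter. If $G$ is connected and has more than two vertices, it is also at least the number $Z(G)$ of vertices of degree one, since pendant edges need distinct colours.

We study $\rc(G)$ for the binomial random graph $G\sim\Gnp$ on a vertex set $V$ of size $n$, and we write $d=np$ throughout. Logarithms are natural, and \emph{whp} means with probability tending to $1$ as $n\to\infty$. A function $p^*(n)$ is a \emph{sharp threshold} for an increasing property if, for each fixed $\varepsilon>0$, the property holds whp when $p\ge(1+\varepsilon)p^*$ and fails whp when $p\le(1-\varepsilon)p^*$.

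Earlier work concerns the two ends of the range of $p$. For fixed $r$, the property $\rc(G)\le r$ appears when $d^r$ has order $n\log n$. This was proved by Caro, Lev, Roditty, Tuza and Yuster \cite{CLRTY} for $r=2$, and by He and Liang \cite{HL} in general. Diameter at most $r$ appears at $d^r\sim2n\log n$, by a theorem of Bollob\'as \cite{Bol}, and Heckel and Riordan \cite{HR1} showed that for $r=2$ the two properties whp have the same hitting time. For fixed $r\ge3$ they conjectured \cite{HR2} that the sharp threshold is given by
\begin{equation}\label{eq:HR}
d^r=\frac{r^{r-2}}{(r-2)!}\,n\log n,
\end{equation}
and they proved the upper bound by repairing a uniformly random colouring. At the other end, Frieze and Tsourakakis \cite{FT} showed that if $d\sim\log n$ and $d-\log n\to\infty$, then whp $\rc(G)\sim\max\{Z(G),\log n/\log\log n\}$.

We treat the whole range, with a bounded additive error. The answer involves an extremal problem that does not mention random graphs. A \emph{$k$-palette} on a finite set $\Omega$ is a tuple $W=(W_1,\dots,W_k)$ of symmetric functions $\Omega^2\to[0,1]$ with sum $1$. We think of $W_c(u,v)$ as the probability that the pair $uv$ has colour $c$. The \emph{weight} of a sequence in $\Omega^{k+1}$ is
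\[
w(v_0,\dots,v_k)=\sum_{\sigma\in S_k}\prod_{i=1}^kW_{\sigma(i)}(v_{i-1},v_i).
\]
Let $\rho(W)$ be the average weight, and let $\rho_k$ be the supremum of $\rho(W)$ over all $k$-palettes on all finite sets. Thus $\rho_k$ is the limiting maximum proportion of $k$-edge paths that are rainbow in a $k$-coloured complete graph. It is the anti-Ramsey multiplicity constant of the path, in the terminology of \cite{DS}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G\sim\Gnp$.
\begin{enumerate}[(a)]
\item If $d\ge(\log n)^{10}$, then whp $\rc(G)\in\{r,r+1\}$, where $r$ is the least positive integer with $\rho_rd^r\ge n/10$.
\item If $d-\log n\to\infty$, then there is an integer $r=r(n,p)$ such that whp
\[
\max\{r,Z(G)\}\le\rc(G)\le\max\{r,Z(G)\}+26.
\]
\end{enumerate}
\end{theorem}

We also locate each transition between consecutive values, to within a factor $1+O(\log r/r)$ in $p$.

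\begin{theorem}\label{thm:window}
Let $G\sim\Gnp$ with $d\ge(\log n)^{10}$, and let $r=r(n)$ be an integer with $2\le r\le\log n/\log\log n$.
\begin{enumerate}[(i)]
\item If $\rho_rd^r\le n\log n/(60r^3)$, then whp $\rc(G)>r$.
\item If $\rho_rd^r\ge60r^4n\log n$, then whp $\rc(G)\le r$.
\end{enumerate}
\end{theorem}

Multiplying $p$ by a constant changes $d^r$ exponentially in $r$, so we obtain the following at once.

\begin{corollary}\label{cor:sharp}
If $r\to\infty$ and $r\le\log n/(11\log\log n)$, then
\[
p^*=\frac1n\left(\frac{n\log n}{\rho_r}\right)^{1/r}
\]
is a sharp threshold for the property $\rc(G)\le r$.
\end{corollary}

The constant palette corresponds to uniformly random colouring and gives $\rho_r\ge r!/r^r\ge e^{-r}$. It is exponentially far from optimal.

\begin{theorem}\label{thm:rho}
For all large $r$ we have $e^{-0.98r}\le\rho_r\le e^{-0.15r}$.
\end{theorem}

The coefficient in \eqref{eq:HR} is $e^{r-o(r)}$. So for growing $r$, that formula overestimates the threshold by a factor of at least $e^{0.02}-o(1)$. Theorem~\ref{thm:window} also shows that for every large fixed $r$ the threshold lies strictly above that for diameter $r$, as Heckel and Riordan predicted, but strictly below their conjectured value.

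We do not evaluate $\rho_r$, and for fixed $r$ we do not determine the exact threshold constant. When $d<(\log n)^{10}$, the integer in Theorem~\ref{thm:main}(b) is defined only implicitly, and we do not know whether $26$ can be replaced by $1$.

\section{Proof of Theorem \ref{thm:window}}\label{sec:dense}

For the upper bound we colour $G$ at random according to a nearly optimal palette. The lower bound has to deal with all colourings of $G$, including those chosen after seeing the graph. We show that each of them is close in operator norm to a palette. The approximation error can be far larger than $\rho_r$, so it cannot simply be added to the count of rainbow paths. We absorb it into the palette one edge at a time, which costs only a constant factor in total.

Section~\ref{sec:prelim} lists the tools that we need, and Section~\ref{sec:obs} constructs the approximating palette. The counting lemma is proved in Section~\ref{sec:count}, and Section~\ref{sec:finish} completes both bounds. Throughout the paper, $n$ is assumed to be large.

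\subsection{Preliminaries}\label{sec:prelim}

We use Chernoff's bounds, Gaussian concentration, and the following two standard facts (see \cite{BLM}). First, if changing any one of $N$ independent variables changes $Y$ by at most $b$, then
\begin{equation}\label{eq:var}
\operatorname{Var}Y\le Nb^2.
\end{equation}
Second, if two centred Gaussian processes satisfy $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\sup X_t\le\E\sup Y_t$. This is the Sudakov--Fernique inequality.

We write $\|\cdot\|$ for the operator norm and $\Delta(H)$ for the maximum degree. The next lemma is a special case of Theorem 1.1 of Bandeira and van Handel \cite{BvH}.

\begin{lemma}\label{lem:BvH}
Let $H$ be a graph on $n$ vertices. Let $\Gamma$ be the symmetric matrix with independent standard Gaussian entries on the edges of $H$ and zeros elsewhere. Then $\E\|\Gamma\|=O(\sqrt{\Delta(H)}+\sqrt{\log n})$.
\end{lemma}

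We need Janson's version of Suen's inequality \cite[Theorem 3]{Jan}.

\begin{lemma}\label{lem:Suen}
Let $(I_i)$ be a finite family of indicator variables, each determined by a subset of a family of independent variables. Write $i\sim j$ if $i\ne j$ and their subsets meet. Put $\mu=\sum_i\E I_i$, $\Lambda=\sum_{\{i,j\}:i\sim j}\E I_iI_j$ and $\delta=\max_i\sum_{j\sim i}\E I_j$. Then
\[
\Pb\Big(\sum_iI_i=0\Big)\le\exp\left(-\min\left\{\frac{\mu^2}{8\Lambda},\frac{\mu}{6\delta},\frac\mu2\right\}\right).
\]
\end{lemma}

In Section~\ref{sec:sparse} we use the local lemma in the following form (see \cite{HSS}).

\begin{lemma}\label{lem:LLL}
Let $0<x<1$. Consider finitely many bad events, each determined by a subset of a family of independent variables. Suppose that each shares variables with at most $D$ others and has probability at most $x(1-x)^D$. Then the event $\mathcal A$ that none occurs has positive probability. Moreover, if an event $F$ shares variables with at most $t$ bad events, then $\Pb(F\mid\mathcal A)\le(1-x)^{-t}\Pb(F)$.
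\end{lemma}

\subsection{General observations}\label{sec:obs}

Our first lemma is a dense model theorem. The use of duality for such results is due to Gowers \cite{Gow} and to Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}; see Conlon and Gowers \cite{CG} for random graphs. Nenadov and Verlinde \cite{NV} combine duality with a contraction inequality in a related matrix problem. Our comparison step is the Gaussian form of vector contraction (compare \cite{Mau}).

\begin{lemma}\label{lem:model}
Let $d\ge\log n$ and $1\le k\le n$. Whp, for every colouring of the edges of $G$ with $k$ colours, there is a $k$-palette $W$ on $V$ such that
\[
\|A_c-pW_c\|\le\sqrt d\,\log\log n\qquad(1\le c\le k),
\]
where $A_c$ is the adjacency matrix of colour $c$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ consist of the $k$-tuples of non-negative symmetric matrices with zero diagonal whose sum is $1$ off the diagonal. Let $\mathcal M$ consist of the $k$-tuples $M=(M_c)$ of symmetric matrices whose trace norms sum to at most $1$. Both sets are compact and convex. For symmetric matrices $B_c$ we have $\max_c\|B_c\|=\max_{M\in\mathcal M}\sum_c\tr(B_cM_c)$.

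For a pair $e$ of distinct vertices, let $\xi_e$ be the indicator that $e\in E(G)$, and put $\varphi_M(e)=\max_cM_c(e)$. For any colouring, the minimax theorem gives
\begin{align*}
\min_{W\in\mathcal W}\max_c\|A_c-pW_c\|
&=\max_{M\in\mathcal M}\min_{W\in\mathcal W}\sum_c\tr\big((A_c-pW_c)M_c\big)\\
&\le2\max_{M\in\mathcal M}\sum_e(\xi_e-p)\varphi_M(e)=:T.
\end{align*}
Indeed, the inner minimum is attained by giving each pair $e$ a colour that maximises $M_c(e)$, while each edge of $G$ contributes at most $2\varphi_M(e)$ to $\sum_c\tr(A_cM_c)$. The variable $T$ is non-negative and does not depend on the colouring.

Let $\varepsilon_e$ be uniform signs and let $g_e,g_{e,c}$ be standard Gaussians, all independent of each other and of $G$. Symmetrisation with an independent copy of $G$, followed by Jensen's inequality, gives
\[
\E T\le4\,\E\max_M\sum_e\varepsilon_e\xi_e\varphi_M(e)\le4\sqrt{\pi/2}\;\E\max_M\sum_eg_e\xi_e\varphi_M(e).
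\]
We have $(\varphi_M(e)-\varphi_{M'}(e))^2\le\sum_c(M_c(e)-M'_c(e))^2$. So the Sudakov--Fernique inequality, applied conditionally on $G$, bounds the last expectation by
\[
\E\max_M\sum_{e,c}g_{e,c}\xi_eM_c(e)=\tfrac12\,\E\max_c\|\Gamma_c\|,
\]
where $\Gamma_c$ is the symmetric matrix with entries $g_{e,c}\xi_e$ and zero diagonal.

Each $\|\Gamma_c\|$ is a $\sqrt2$-Lipschitz function of the Gaussians, and $k\le n$. Lemma~\ref{lem:BvH} and Gaussian concentration therefore give
\[
\E T=O\big(\E\sqrt{\Delta(G)}+\sqrt{\log n}\big)=O(\sqrt d).
\]
By Markov's inequality, whp $T\le\sqrt d\log\log n-1$. Setting all diagonal entries of the $W_c$ to $1/k$ produces a palette and changes each norm by at most $1$.
\end{proof}

Recall that a set of vertices is \emph{dominating} if every vertex outside it has a neighbour in it. The following standard estimate will supply the factor $\log n$ in the lower bound.

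\begin{lemma}\label{lem:dom}
If $d\to\infty$ and $p\le1/2$, then whp every dominating set in $G$ has at least $n\log d/(4d)$ vertices.
\end{lemma}

\begin{proof}
Let $m=\lfloor n\log d/(4d)\rfloor$, so that $(1-p)^m\ge e^{-2pm}\ge d^{-1/2}$. The expected number of dominating sets of size $m$ is at most
\[
\binom nm(1-d^{-1/2})^{n-m}\le\exp\left(O\Big(\frac{n\log^2d}{d}\Big)-\frac n{2\sqrt d}\right)=o(1).\qedhere
\]
\end{proof}

\subsection{The main lemma}\label{sec:count}

\begin{lemma}\label{lem:count}
Let $d\ge(\log n)^{10}$ and $1\le k\le\log n/\log\log n$. Whp, for every colouring of the edges of $G$ with $k$ colours and every $0\le\ell\le k$, the number of rainbow walks of length $\ell$ is at most
\[
6\rho_k\,nd^k\,(k^2/d)^{k-\ell}.
\]
\end{lemma}

\begin{proof}
Fix a colouring, and let $W$ be given by Lemma~\ref{lem:model}. Equip $V$ with the uniform probability measure, and write $\bar f$ for the mean of a function $f$ on $V$. Define the operators
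\[
T_c=\frac{A_c}{d},\qquad K_c=\frac{W_c}{n},\qquad D_c=T_c-K_c.
\]
Our assumptions on $d$ and $k$ imply that $\|D_c\|\le\log\log n/\sqrt d\le1/(3k^5)$.

Fix an ordering $c_1,\dots,c_k$ of the colours. Put $f_0=g_0=1$ and
\[
f_i=T_{c_i}f_{i-1},\qquad g_i=K_{c_i}g_{i-1}+k^{-2}m_{i-1},\qquad\text{where }m_i=\bar g_i.
\]
The number of walks in $G$ with colour sequence $c_1,\dots,c_\ell$ is $nd^\ell\bar f_\ell$. Since $0\le W_c\le1$, we have $k^{-2}m_{i-1}\le g_i\le2m_{i-1}$ pointwise. It follows that
\begin{equation}\label{eq:m}
m_{i-1}\le k^2m_i\qquad\text{and}\qquad\|g_i\|_2\le\sqrt{2m_{i-1}m_i}\le2km_i.
\end{equation}
The bound $\|g_i\|_2\le2km_i$ also holds for $i=0$.

We claim that there are functions $h_i$ with
\begin{equation}\label{eq:ind}
f_i\le g_i+h_i\ \text{ pointwise},\qquad\|h_i\|_2\le k^{-2}m_i.
\end{equation}
Take $h_0=0$. Suppose that \eqref{eq:ind} holds for $i$, and write $c=c_{i+1}$. The entries of $T_c$ are non-negative, so
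\[
f_{i+1}\le K_cg_i+K_ch_i+D_c(g_i+h_i).
\]
Pointwise, $K_ch_i\le\|h_i\|_1\le k^{-2}m_i$. Hence the first two terms sum to at most $g_{i+1}$. Let $h_{i+1}$ be the third term. By \eqref{eq:m},
\[
\|h_{i+1}\|_2\le\frac{3km_i}{3k^5}\le k^{-2}m_{i+1},
\]
which proves the claim.

From \eqref{eq:ind} and \eqref{eq:m} we get $\bar f_\ell\le2m_\ell\le2k^{2(k-\ell)}m_k$. The functions $W'_c=(W_c+k^{-2})/(1+1/k)$ form a palette. The sum of $m_k$ over all orderings of the colours is $(1+1/k)^k\rho(W')\le e\rho_k$. Every sequence of $\ell$ distinct colours begins some ordering, so there are at most $2e\rho_knd^\ell k^{2(k-\ell)}$ rainbow walks of length $\ell$.
\end{proof}

\subsection{Completing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:window}(i)]
Since $\rho_r\ge e^{-r}$ and $r\ge2$, the hypothesis implies that $p=o(1)$. So we may assume the conclusions of Lemma~\ref{lem:dom} and of Lemma~\ref{lem:count} with $k=r$.

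Suppose that some colouring with $r$ colours joins every pair by a rainbow path. For $x\in V$, let $R(x)$ be the set of vertices reached from $x$ by a rainbow path of length at most $r-1$, including $x$ itself. For any $y\ne x$, the penultimate vertex of a rainbow path from $x$ to $y$ lies in $R(x)$. Thus $R(x)$ is dominating. Summing the bound of Lemma~\ref{lem:count} over $\ell\le r-1$, we obtain
\[
\frac{n^2\log d}{4d}\le\sum_x|R(x)|\le7r^2\rho_rnd^{r-1}.
\]
Hence $\rho_rd^r\ge n\log d/(28r^2)$. As $\rho_r\le1$, this gives $d^r\ge\sqrt n$, so $\log d\ge\log n/(2r)$. Therefore $\rho_rd^r\ge n\log n/(56r^3)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}(ii)]
Start with an $r$-palette on some set $\Omega$ with $\rho(W)\ge\rho_r/2$, and replace each $W_c$ by $(1-1/r)W_c+r^{-2}$. The new palette has average weight at least $\rho_r/8$. Pull it back to $V$ along a uniformly random map $V\to\Omega$. Every sequence of distinct vertices then has expected weight at least $\rho_r/8$, and all but an $o(1)$ proportion of the sequences in $V^{r+1}$ are of this kind. So there is a palette $W$ on $V$ with
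\[
r^{-2}\le W_c\le1\qquad\text{and}\qquad\rho(W)\ge\rho_r/9.
\]
Fix this palette, and give each edge $e$ of $G$ colour $c$ with probability $W_c(e)$, independently.

Fix $x\ne y$, and let $w_{xy}$ be the total weight of the sequences $(x,v_1,\dots,v_{r-1},y)$. Changing an end entry of a sequence changes its weight by a factor of at most $r^2$, and changing an inner entry changes it by a factor of at most $r^4$. This has three consequences.
\begin{itemize}
\item We have $w_{xy}\ge r^{-4}n^{r-1}\rho(W)$.
\item The sequences from $x$ to $y$ with prescribed vertices in $m$ prescribed inner positions have total weight at most $(r^4/n)^mw_{xy}$.
\item The sequences from $x$ to $y$ with a repeated vertex have total weight at most $(r+1)^2r^4w_{xy}/n=o(w_{xy})$.
\end{itemize}

For each path $P$ of length $r$ from $x$ to $y$ in the complete graph, let $I_P$ indicate that $P$ is present in $G$ and rainbow. We apply Lemma~\ref{lem:Suen}, with $P\sim P'$ if $P$ and $P'$ are distinct and share an edge. Since $\E I_P=p^rw(P)$,
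\[
\mu=(1-o(1))p^rw_{xy}\ge\frac{\rho_rd^r}{10r^4n}\ge6\log n.
\]

Suppose that $P\sim P'$ and that they have $m$ common inner vertices. Then they share at most $m$ edges. To see this, fix an edge of $P'$ outside $P$, and map each shared edge to its end nearer to this edge along $P'$. This is an injection into the common inner vertices. In particular $m\ge1$.

Conditioning on the presence and colours of the shared edges removes at most $m$ factors $pW_c(e)\ge pr^{-2}$ from each surviving term of $p^rw(P')$. Hence both $\E I_{P'}$ and $\E(I_{P'}\mid I_P=1)$ are at most $(r^2/p)^mp^rw(P')$. Given $P$ and $m$, there are at most $r^{2m}$ choices for the common inner vertices and their positions on $P'$. So the sum of either quantity over $P'\sim P$ is at most
\[
p^rw_{xy}\sum_{m\ge1}\left(\frac{r^2}p\cdot r^2\cdot\frac{r^4}n\right)^m\le\frac{2r^8\mu}{d}\le\frac{\mu}{\log^2n}.
\]
Thus $\delta\le\mu/\log^2n$ and $\Lambda\le\mu^2/\log^2n$. By Lemma~\ref{lem:Suen}, the probability that no rainbow path joins $x$ and $y$ is at most $n^{-3}$. A union bound over the pairs finishes the proof.
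\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:sparse}

Part (a) follows quickly from Section~\ref{sec:dense}. Let $r$ be as in its statement. Since $\rho_k\ge e^{-k}$, we have $r+1\le\log n/\log\log n$. If $r\ge2$, then Lemma~\ref{lem:count} shows that whp every colouring with $r-1$ colours has at most $7\rho_{r-1}nd^{r-1}<0.7n^2$ rainbow walks. These cannot join all ordered pairs, so $\rc(G)\ge r$. This bound is trivial if $r=1$.

Given an $r$-palette, multiply it by $r/(r+1)$ and add a new colour with constant probability $1/(r+1)$. Counting only the orderings that end with the new colour, we find that $\rho_{r+1}\ge\rho_r/(e(r+1))$. Hence
\[
\rho_{r+1}d^{r+1}\ge\frac{nd}{10e(r+1)}\ge60(r+1)^4n\log n,
\]
and Theorem~\ref{thm:window}(ii) gives $\rc(G)\le r+1$ whp. This proves (a).

In the range of (a), whp $Z(G)=0$, so (b) holds there too. Passing to subsequences, we may assume from now on that
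\[
d-\log n\to\infty\qquad\text{and}\qquad d\le(\log n)^{10}.
\]
Here we cannot describe the best colourings, but we do not need to. We define $r$ as the number of colours needed to join a positive proportion of the pairs, and show that this number is concentrated. We then extend such a colouring to all pairs with a bounded number of extra colours. This plan of concentrating a relaxed parameter and then repairing goes back to work of Shamir and Spencer \cite{SS} and \L uczak \cite{Luc} on the chromatic number. Our treatment of vertices of small degree follows \cite{FT}.

\subsection{General observations}

For a graph $H$ on $V$, let $Y_k(H)$ be the maximum number of ordered pairs of distinct vertices joined by rainbow paths. The maximum is over all subgraphs of $H$ with maximum degree at most $4d$, and over all their colourings with $k$ colours. Set $Y_0=0$, and let
\[
k_0=\lceil1.2\log n/\log d\rceil.
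\]
In a graph with maximum degree at most $4d$, the number of directed paths of length at most $k_0$ through any vertex is at most
\begin{equation}\label{eq:load}
(k_0+1)^2(4d)^{k_0}\le n^{5/4}.
\end{equation}
So for $k\le k_0$, deleting all edges at one vertex lowers $Y_k$ by at most $n^{5/4}$, and it cannot increase $Y_k$. Exposing the vertices one at a time and using \eqref{eq:var}, we see that in a binomial random graph of any density,
\begin{equation}\label{eq:conc}
\Pb\big(|Y_k-\E Y_k|>n^{9/5}\big)=o(1)\qquad(k\le k_0).
\end{equation}
Note also that whp $\Delta(G)\le4d$, by Chernoff's bound.

\begin{lemma}\label{lem:bfs}
We have $\E Y_{k_0}(G)\ge n^2/10$.
\end{lemma}

\begin{proof}
Colour the edges uniformly at random with $k_0$ colours, and fix a vertex $x$. We build disjoint sets $N_0=\{x\},N_1,\dots$, recording a rainbow path of length $i$ from $x$ to each vertex of $N_i$. A vertex not yet reached joins $N_{i+1}$ if it has an edge to some $u\in N_i$ whose colour is absent from the path recorded for $u$. The pairs examined at this step have not been examined before. We stop once $n/8$ vertices have been reached.

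For $i\le1.1\log n/\log d$, at least $k_0/12$ colours are absent from each recorded path. So each unreached vertex joins $N_{i+1}$ independently, with probability at least
\[
1-(1-p/12)^{|N_i|}\ge\tfrac12\min\{1,p|N_i|/12\}.
\]
With probability $1-e^{-\Omega(d)}$, therefore, $|N_{i+1}|\ge\min\{n/8,d|N_i|/100\}$. Since
\[
(d/100)^{\lfloor1.1\log n/\log d\rfloor}>n,
\]
whp the process reaches $n/8$ vertices. Summing over $x$, and recalling that whp $\Delta(G)\le4d$, gives $\E Y_{k_0}(G)\ge(1/8-o(1))n^2$.
\end{proof}

Let $r$ be the least integer with $\E Y_r(G)\ge n^2/10$. Then $1\le r\le k_0=o(\log n)$. By \eqref{eq:conc}, whp $Y_{r-1}(G)<n(n-1)$. Since whp $G$ is connected and $\Delta(G)\le4d$, we obtain the lower bound $\rc(G)\ge\max\{r,Z(G)\}$.

For the upper bound, write $G=G_0\cup G_1\cup G_2$ as a union of independent binomial random graphs. The graphs $G_1$ and $G_2$ have edge probability $q=1/(n\log n)$, and $G_0$ has edge probability $p_0\ge p-2q$. Call a vertex \emph{small} if its degree in $G_0$ is at most $d/100$, and \emph{large} otherwise.

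\begin{lemma}\label{lem:typical}
Whp the following hold.
\begin{enumerate}[(i)]
\item All degrees in $G_0$ lie between $1$ and $4d$.
\item There are at most $n^{1/5}$ small vertices, and no two are within distance $2$ in $G_0$.
\item Every connected subgraph of $G_0$ with at most $40$ edges has at most one cycle.
\item $Y_r(G_0)\ge n^2/11$.
\item $Z(G)=Z(G_0)$, and $G_1$ and $G_2$ have no common edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is standard, as $np_0-\log n\to\infty$. By Chernoff's bound, a vertex is small with probability at most $n^{-0.9}$, even if three of its possible edges are ignored. So the expected number of small vertices is at most $n^{0.1}$, and the expected number of pairs of them within distance $2$ is $O(nd^2n^{-1.8})$. This gives (ii). The expected number of subgraphs violating (iii) is $O(d^{40}/n)$.

The graph $G_0$ has the law of $G$ with each edge retained independently with probability $p_0/p$. A rainbow path in an $r$-colouring survives this with probability at least $(p_0/p)^r=1-o(1)$. Hence $\E Y_r(G_0)\ge(1-o(1))\E Y_r(G)$, and (iv) follows from \eqref{eq:conc}.

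Finally, $\E Z(G_0)\sim n^2p_0e^{-np_0}=o(\log n)$, while a given vertex meets an edge of $G_1\cup G_2$ with probability at most $2/\log n$. So whp no leaf of $G_0$ gains an edge. With (i), this gives $Z(G)=Z(G_0)$. The expected number of common edges of $G_1$ and $G_2$ is at most $n^2q^2=o(1)$.
\end{proof}

Fix a graph $G_0$ satisfying (i)--(iv). Let $H$ be its subgraph induced by the large vertices. By (ii), $H$ has minimum degree at least $d/101$, and every neighbour of a small vertex is large.

By (iv), there is a colouring $\chi$ of $G_0$ with colours $1,\dots,r$ that joins at least $n^2/11$ ordered pairs by rainbow paths. Choose one such path for each of these pairs, and discard the paths that contain a small vertex. By (ii) and \eqref{eq:load}, we are left with a family $\mathcal P$ of at least $n^2/12$ paths in $H$.

\subsection{The main lemma}

We next find a set $U$ of hubs. Recolouring the edges at $U$ will let every vertex reach many others in a few steps, while a positive proportion of $\mathcal P$ stays intact.

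\begin{lemma}\label{lem:hubs}
There are an absolute constant $c>0$, a set $U\subseteq V(H)$ and a labelling $\psi:E(H)\to\{1,\dots,20\}$ with the following properties.
\begin{enumerate}[(i)]
\item For every $v\in V(H)$ and every label $j$, at least $d/10^4$ edges at $v$ have label $j$, and at least one edge with label $j$ joins $v$ to a vertex of $U$.
\item At least $cn^2$ paths in $\mathcal P$ contain no vertex of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each vertex of $H$ into $U$ with probability $\theta=10^5\log d/d$, and choose the labels uniformly, making all choices independently. Let $B_v$ be the event that (i) fails at $v$. The expected number of edges at $v$ with a given label is at least $d/2020$, so
\[
\Pb(B_v)\le20e^{-\Omega(d)}+20e^{-\theta d/2020}\le d^{-6}.
\]
The event $B_v$ is determined by the labels of the edges at $v$ and by which neighbours of $v$ lie in $U$. It therefore shares variables with at most $20d^2$ other such events, and Lemma~\ref{lem:LLL} applies with $x=d^{-5}$. Let $\mathcal A$ be the event that no $B_v$ occurs.

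For $P\in\mathcal P$, let $F_P$ be the event that $P$ meets $U$. Since $\theta(r+1)=O(\log n/d)=O(1)$, we have
\[
\Pb(F_P)\le1-(1-\theta)^{r+1}\le1-c'
\]
for an absolute constant $c'>0$. The event $F_P$ shares variables with at most $4d(r+1)\le d^3$ of the $B_v$. Hence
\[
\Pb(F_P\mid\mathcal A)\le(1-c')(1-d^{-5})^{-d^3}\le1-c'/2.
\]
Conditional on $\mathcal A$, the expected number of paths in $\mathcal P$ that avoid $U$ is thus at least $c'n^2/24$. Some outcome in $\mathcal A$ attains this value.
\end{proof}

\subsection{Completing the proof}

We use \emph{main} colours $1,\dots,\max\{r,Z(G_0)\}$ together with $26$ further colours. These are twenty \emph{hub} colours, two \emph{spare} colours, two colours called \emph{out} and \emph{in}, and two \emph{link} colours. We first colour $G_0$, in three steps, without looking at $G_1$ or $G_2$.

\medskip\noindent\textbf{Step 1: edges of $H$ that meet $U$.}
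Give each such edge $e$ the hub colour $\psi(e)$. From a large vertex $v$, consider the walks of length $10$ with hub colours $1,\dots,10$ in this order. By Lemma~\ref{lem:hubs}(i), we can take each odd step into $U$, and we then have at least $d/10^4$ choices for the next step. So there are at least $(d/10^4)^5$ such walks.

These walks are rainbow, so they repeat no edge. In a connected graph with at most one cycle, at most three walks without repeated edges have given first and last vertices. By Lemma~\ref{lem:typical}(iii), no four of our walks end at the same vertex. The set $S^+(v)$ of their last vertices therefore has size at least
\[
M:=\tfrac13(d/10^4)^5=\Omega(\log^5n).
\]
Using hub colours $11,\dots,20$ in the same way gives a set $S^-(v)$ of size at least $M$.

\medskip\noindent\textbf{Step 2: the other edges of $H$.}
Independently for each such edge, use each spare colour with probability $1/(4r)$, and otherwise keep the colour given by $\chi$.

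Fix $a,b\in\{1,\dots,r\}$, possibly equal. Call a path $P\in\mathcal P$ that avoids $U$ \emph{good} if it is now rainbow and uses neither $a$ nor $b$. Under $\chi$, at most two edges of $P$ have a colour in $\{a,b\}$. The path is good if these edges get distinct spare colours and all its other edges keep their colours. This has probability at least
\[
(4r)^{-2}\big(1-1/(2r)\big)^r\ge1/(32r^2).
\]
By \eqref{eq:var} and \eqref{eq:load}, the number of good paths has variance $O(nd\cdot n^{5/2})$. By Chebyshev's inequality, we can fix an outcome in which, for every choice of $a$ and $b$, the number of good paths is at least $cn^2/(64r^2)\ge2n^2/\log^2n$.

Main colours greater than $r$ do not occur on these paths. So for any two main colours, at least $2n^2/\log^2n$ ordered pairs are joined by rainbow paths that avoid those two colours and use only main and spare colours.

\medskip\noindent\textbf{Step 3: edges at small vertices.}
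Give the pendant edges distinct main colours. At every other small vertex, colour one edge \emph{out} and another \emph{in}, and colour the remaining edges arbitrarily. No edge joins two small vertices, so these instructions do not conflict.

\medskip
Now expose $G_1$ and $G_2$, and give the edges of $G_i\setminus G_0$ the $i$th link colour. This is well defined whp, by Lemma~\ref{lem:typical}(v).

Fix distinct vertices $x$ and $y$. If $x$ is large, let $x'=x$. Otherwise let $x'$ be its neighbour along its pendant edge or its \emph{out} edge. Define $y'$ in the same way, using \emph{in} instead of \emph{out}. Both $x'$ and $y'$ are large. The edges $xx'$ and $yy'$, where they exist, have distinct colours.

Let $R$ be the set of ordered pairs provided by Step 2 whose paths avoid any main colours on these two edges. For $u\in V$, put $R_u=\{u':(u,u')\in R\}$, and let
\[
X=\{u:|R_u|\ge n/\log^2n\}.
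\]
Since $|R|\ge2n^2/\log^2n$, we have $|X|\ge n/\log^2n$.

At least $Mn/(3\log^2n)$ unordered pairs outside $E(G_0)$ have one end in $S^+(x')$ and the other in $X$. The probability that none of them is an edge of $G_1$ is at most
\[
\exp\left(-\frac{qMn}{3\log^2n}\right)=\exp\big(-\Omega(\log^2n)\big).
\]
Choose such an edge $su$, with $s\in S^+(x')$ and $u\in X$. The graph $G_2$ is independent of this choice. So, with the same bound on the failure probability, $G_2\setminus G_0$ has an edge $u's'$ with $u'\in R_u$ and $s'\in S^-(y')$. Whp these edges exist for all pairs $x,y$ simultaneously.

Now follow the route
\[
x,\ x',\ \dots,\ s,\ u,\ \dots,\ u',\ s',\ \dots,\ y',\ y,
\]
using the walk from Step 1 between $x'$ and $s$, the path from Step 2 between $u$ and $u'$, and the reversed walk from Step 1 between $s'$ and $y'$. Each piece is rainbow, and the pieces use disjoint sets of colours. So this is a rainbow walk, and it contains a rainbow path from $x$ to $y$. Since whp $Z(G_0)=Z(G)$, we conclude that whp $\rc(G)\le\max\{r,Z(G)\}+26$. \qed

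\section{Proof of Theorem \ref{thm:rho}}

Given an $r$-palette $W$, choose $v_0,\dots,v_r$ independently and uniformly from $\Omega$, and colour the $r$ steps independently according to $W$. Then $\rho(W)$ is the probability that all the colours differ.

For the upper bound, observe that the odd-numbered steps involve disjoint pairs of the variables $v_i$. Their $t=\lceil r/2\rceil$ colours are therefore independent and identically distributed. By Maclaurin's inequality, they are distinct with probability at most
\[
\frac{r!}{(r-t)!\,r^t}=\exp\left(-\frac{1-\log2}{2}\,r+o(r)\right).
\]
Since $(1-\log2)/2>0.15$, the upper bound follows.

For the lower bound, we arrange that certain pairs of colours tend to be used on consecutive steps. Let $\Omega=\{1,\dots,r\}$ and $m=\lfloor r/8\rfloor$, and call the points $1,\dots,m$ \emph{special}. A pair consisting of a special point $i$ and a non-special point gets colour $2i-1$ or $2i$, each with probability $1/2$. Every other pair gets a uniformly random colour from the remaining $r-2m$ colours.

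Consider the sequences in which each special point occurs exactly once, and their positions are pairwise non-consecutive elements of $\{1,\dots,r-1\}$. There are $\binom{r-m}{m}m!$ ways to assign these positions. Each assignment has probability $r^{-m}(1-m/r)^{r+1-m}$. Given such a sequence, the colours are distinct with probability $2^{-m}(r-2m)!/(r-2m)^{r-2m}$. Multiplying, we obtain
\[
\rho_r\ge\frac{(r-m)!\,(1-m/r)^{r+1-m}}{(2r)^m\,(r-2m)^{r-2m}}.
\]
By Stirling's formula, the logarithm of the right-hand side divided by $r$ tends to
\[
\frac74\log\frac78-\frac34\log\frac34-\frac18\log2-\frac78=-0.9795\ldots>-0.98.
\]
This completes the proof. \qed

\end{document}
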